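# Exactly optimal ancilla-free sensing codes for arbitrary Markovian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum error correction restores the Heisenberg limit whenever the signal Hamiltonian lies outside the Lindblad span, but the optimal code generally uses noiseless ancillas. Ancilla-free codes are known to match it exactly in special cases, such as commuting noise. For general noise they are only known to approach it for many probes and short times. We show that for every finite-dimensional probe satisfying this condition, a closed-form code on finitely many copies corrects the noise exactly and attains the ancilla-assisted Fisher information at all times. This settles a question of Zhou, Manes and Jiang. The number of probes we use is optimal in the worst case, up to a constant factor. We also show that for any number $N$ of probes, giving up ancillas costs at most a fraction $c/N^2$ of the Fisher information, where $c$ is independent of the signal, the noise and the probe dimension. This rate cannot be improved.

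---

***Introduction.*** A quantum sensor gains precision by accumulating phase coherently, over many probes and long times. Markovian noise usually ends this gain. Quantum error correction (QEC) can restore it, provided the code removes the noise and keeps the signal [1]. Given noiseless ancillas, such a code exists precisely when the Hamiltonian is not in the Lindblad span (HNLS), and the best code is known [2, 3]. Since noiseless ancillas are hard to supply, it is important to know what is lost without them.

Layden, Zhou, Cappellaro and Jiang [4] proved that nothing is lost when the Hamiltonian and all jump operators commute. They also found a non-commuting model that satisfies HNLS but has no ancilla-free code on one probe. A theorem for general noise must therefore use several probes. Peng and Fan [5] showed that three suffice if the probes are qubits. Recent autonomous [6] and subsystem [7] schemes also avoid ancillas, under algebraic assumptions on the noise. One can always encode an ancilla in some of the noisy probes [3], but those probes then collect no signal.

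The strongest general result we know of is due to Zhou, Manes and Jiang [8]. Their multi-probe codes approach the optimal Heisenberg coefficient as $N\to\infty$. These codes are approximate, however. The logical qubit can retain a dephasing rate $\gamma_L>0$, and optimality then holds only for $t\ll1/\gamma_L$. Ref. [8] leaves open whether ancilla-free codes can reach the optimal Heisenberg limit in time, and whether optimal multi-probe codes can be encoded and decoded efficiently.

Here we obtain three results. First, we construct exact and exactly optimal ancilla-free codes for arbitrary noise, for all $N$ above an explicit threshold. For a fixed probe, their encoding and recovery costs are linear in $N$. Second, we bound the loss below that threshold, uniformly over all probes. Finally, we give a family of probes showing that both the threshold and the loss have the best possible order.

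***QEC for multi-probe sensing.*** Each of $N$ identical $d$-dimensional probes evolves independently under

$$
\frac{d\rho}{dt}=-i[\omega H,\rho]+\sum_i\Big(L_i\rho L_i^\dagger-\tfrac12\{L_i^\dagger L_i,\rho\}\Big),
\tag{1}
$$

and $\omega$ is to be estimated. The Lindblad span $\mathfrak S$ consists of the Hermitian operators in ${\rm span}\{I,L_i,L_i^\dagger,L_i^\dagger L_j\}$, and HNLS means $H\notin\mathfrak S$. We label probes by superscripts and write $H_N=\sum_aH^{(a)}$.

We call a code with projector $\Pi$ *exact* if it satisfies the Knill–Laflamme conditions

$$
\Pi L_i^{(a)}\Pi\propto\Pi,\qquad \Pi L_i^{(a)\dagger}L_j^{(b)}\Pi\propto\Pi\qquad\text{for all }i,j,a,b.
\tag{2}
$$

As in Refs. [3, 4, 8], recovery operations are ideal and arbitrarily frequent. An exact code then evolves unitarily under $\omega\Pi H_N\Pi$ [3]. Its best input state has quantum Fisher information (QFI) $t^2(E_{\max}-E_{\min})^2$, where $E_{\max}$ and $E_{\min}$ are the extreme eigenvalues of $\Pi H_N\Pi$ on the code space. Let $F_{\rm free}(N)$ be the largest QFI of an exact code on the $N$ probes alone.

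For any $S\in\mathfrak S$, the operator $\sum_aS^{(a)}$ compresses to a multiple of $\Pi$. Every exact code, with or without ancillas, therefore has QFI at most

$$
N^2F_1,\qquad\text{where}\quad F_1=4t^2\|H-\mathfrak S\|^2,\quad \|H-\mathfrak S\|=\min_{S\in\mathfrak S}\|H-S\| .
\tag{3}
$$

Ancilla-assisted codes attain this value [3], and no adaptive strategy has a larger coefficient of $t^2$ at long times [8, 9].

We use the following duality result of Ref. [3]. If $H\notin\mathfrak S$, there are density matrices $\rho_0,\rho_1$ with orthogonal supports such that

$$
{\rm Tr}[(\rho_0-\rho_1)S]=0\quad\forall S\in\mathfrak S,\qquad {\rm Tr}[(\rho_0-\rho_1)H]=2\|H-\mathfrak S\| .
\tag{4}
$$

We work in a common eigenbasis of $\rho_0$ and $\rho_1$. Basis states of one probe are *letters*, and those of several probes are *words*. Probability distributions on words are identified with diagonal density matrices.

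Write $A\simeq B$ if the operators $A$ and $B$ have the same marginal on every pair of probes. Call vectors $\xi,\xi'$ *decoupled* if $|\xi\rangle\langle\xi'|\simeq0$. Decoupled vectors are in particular orthogonal. Suppose that $|0_L\rangle$ and $|1_L\rangle$ are decoupled unit vectors with

$$
|0_L\rangle\langle0_L|-|1_L\rangle\langle1_L|\simeq\gamma\,\big(\rho_0^{\otimes N}-\rho_1^{\otimes N}\big).
\tag{5}
$$

Each error operator in Eq. (2) acts on at most two probes, and by Eq. (4) it has the same expectation in $\rho_0^{\otimes N}$ and $\rho_1^{\otimes N}$. The two vectors therefore span an exact code, whose QFI is $\gamma^2N^2F_1$. This criterion is a variant of the multi-probe condition of Ref. [8].

***Arbitrary noise.*** Our main result needs no assumption beyond HNLS. Choose $\delta\in(0,1/4]$ such that

$$
\text{each of }\rho_0,\rho_1\text{ is either pure or has all eigenvalues at most }1-\delta .
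\tag{6}
$$

Such a $\delta$ always exists. Define

$$
G(\delta,d)=\frac1\delta\Big(1+\frac{\ln d}{\ln(1/\delta)}\Big).
$$

**Theorem 1 (Arbitrary noise).** *Suppose $H\notin\mathfrak S$. Let $m$ be the least prime with $m\ge1/\delta+2$, and set*

$$
N_0=5m\big(3\lceil\log_md\rceil+1\big)\le60\,G(\delta,d).
$$

*For every $N\ge N_0$ there is an exact ancilla-free code with QFI $4N^2t^2\|H-\mathfrak S\|^2$ at all times $t$. Thus $F_{\rm free}(N)=N^2F_1$.*

By Eq. (5), the task is to find a pure state whose two-probe marginals all equal $\rho_k\otimes\rho_k$. For a flat spectrum this is a 2-uniform state [10]. We treat a general spectrum in two steps, the first of which is classical. Its moment-matching argument is standard in the study of limited independence [11].

**Lemma 1.** *Let $\lambda$ be a distribution on letters with $\max_i\lambda_i\le1-\delta$, where $0<\delta\le1/4$, and let $n\ge1/\delta+2$. There are a set $B$ of letters and a permutation-invariant distribution on words of length $n$ such that every two-letter marginal is $\lambda\otimes\lambda$, and the number $W$ of positions carrying a letter of $B$ always satisfies $1\le W\le n-1$.*

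*Proof.* If some letter has probability at least $\delta$, let $B$ consist of that letter. Otherwise add letters to $B$ until its mass first reaches $\delta$. In both cases $q=\lambda(B)$ lies in $[\delta,1-\delta]$, so $v=nq(1-q)\ge(1+2\delta)(1-\delta)\ge1$.

Consider two laws for $W$ on $\{1,\dots,n-1\}$, both with mean $nq$. The law supported on $\{\lfloor nq\rfloor,\lceil nq\rceil\}$ has variance at most $1/4<v$. The law supported on $\{1,n-1\}$ has variance

$$
(nq-1)(n-1-nq)=v+(n-1)(v-1)\ge v .
$$

Some mixture of the two has variance exactly $v$, and hence $\mathbb E[W(W-1)]=n(n-1)q^2$.

Draw $W$ from this mixture and choose $W$ positions uniformly. A given position is chosen with probability $q$, and a given pair with probability $q^2$. Fill the chosen positions independently from $\lambda$ conditioned on $B$, and the others independently from $\lambda$ conditioned on its complement. ∎

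The second step turns a distribution into a pure state with the same marginals. Ref. [8] suppresses unwanted coherences either by storing a coloring of the words in an ancilla, or approximately by random phases. We cancel them exactly, by storing the color of each group of probes in the phases of the next group. The groups form a five-cycle, as in the five-qudit code [12].

**Lemma 2.** *Divide the probes into groups $g\in\mathbb Z_5$, and each group into $s+1$ segments. Let $\mu$ be a distribution on words under which all segments are independent. Assume that:*

*(i) each segment has $K$ functions $\chi_\ell$ $(\ell\in\mathbb Z_K)$ of modulus one that are orthonormal with respect to its distribution;*

*(ii) each group has a map $h$ from its words of positive probability to $\mathbb Z_K^s$ that takes different values on words at Hamming distance one or two.*

*Then there is a pure state $\psi$, supported on the same words as $\mu$, with $|\psi\rangle\langle\psi|\simeq\mu$.*

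*Proof.* Append the coordinate $h_{s+1}=-\sum_{j\le s}h_j$, so that distinct values of $h$ differ in at least two coordinates. Write $w_g$ for the part of a word $w$ in group $g$, and $w_{g,j}$ for its $j$th segment. Set

$$
|\psi\rangle=\sum_w\sqrt{\mu(w)}\;\prod_{g\in\mathbb Z_5}\prod_{j=1}^{s+1}\chi_{h_j(w_g)}(w_{g+1,j})\;|w\rangle .
\tag{7}
$$

The diagonal entries of each marginal agree with those of $\mu$. An off-diagonal entry on probes $a,b$ is a sum of terms $\psi(w)\overline{\psi(w')}$. Here $w$ and $w'$ agree outside $\{a,b\}$ and have prescribed, unequal restrictions to $\{a,b\}$.

Call a group *changed* if $w_g\ne w'_g$. One or two groups are changed. On a five-cycle we can therefore choose a changed group $g$ such that $g+1$ and $g+2$ are unchanged. Group $g+1$ contains at most one of $a,b$, because group $g$ contains at least one.

Fix all letters outside group $g+1$. We may assume that $w_g$ and $w_g'$ have positive probability. The phases linking groups $g+1$ and $g+2$ cancel between $\psi(w)$ and $\overline{\psi(w')}$. The remaining sum thus factorizes over the segments of group $g+1$. If segment $j$ contains neither $a$ nor $b$, it contributes the factor

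$$
\mathbb E\big[\chi_{h_j(w_g)}\,\overline{\chi_{h_j(w'_g)}}\,\big].
$$

By (ii), the two labels differ for at least two values of $j$. At least one of these segments avoids $a$ and $b$, and its factor vanishes by (i). ∎

*Proof of Theorem 1.* Put $\kappa=\lceil\log_md\rceil$ and $Q=m^\kappa\ge d$, and note that $m\ge7$. For $k=0,1$ we construct a unit vector $\psi_k\in({\rm supp}\,\rho_k)^{\otimes N}$ with $|\psi_k\rangle\langle\psi_k|\simeq\rho_k^{\otimes N}$. If $\rho_k$ is pure, a product state will do. Otherwise let $\lambda$ be its spectrum, and assume first that $N_0\le N<2N_0$.

Form five groups of $3\kappa+1$ segments. Give each segment $m$ probes, distributed as in Lemma 1. Share the remaining $N-N_0$ probes as evenly as possible among the groups, attach them to any segments, and draw their letters independently from $\lambda$. The resulting distribution satisfies $\mu\simeq\rho_k^{\otimes N}$. We check the hypotheses of Lemma 2 with $K=m$ and $s=3\kappa$.

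For (i), let $x_1,\dots,x_m$ be the original letters of a segment, and define

$$
u(x)=\sum_{a:\,x_a\in B}a\pmod m,\qquad \chi_\ell(x)=e^{2\pi i\ell u(x)/m}.
\tag{8}
$$

Conditioned on $W$, the distribution is invariant under a cyclic shift, which adds $W$ to $u$. Since $m$ is prime and $0<W<m$, the variable $u$ is uniform on $\mathbb Z_m$. The functions $\chi_\ell$ are therefore orthonormal.

For (ii), we use a Hamming syndrome. A group has at most $2m(3\kappa+1)\le8m\kappa\le8Q\le Q^2+Q+1$ probes. We can thus assign pairwise linearly independent vectors $\alpha_a\in\mathbb F_Q^3$ to its probes. Label the letters by distinct elements of $\mathbb F_Q$, and for a word $y$ on the group set

$$
h(y)=\sum_ay_a\alpha_a\in\mathbb F_Q^3\cong\mathbb Z_m^{3\kappa}.
\tag{9}
$$

Changing one or two letters changes $h$. Lemma 2 now gives $\psi_k$.

For $N\ge2N_0$, divide the probes into blocks with sizes in $[N_0,2N_0)$ and take the tensor product of the block states.

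The vectors $\psi_0$ and $\psi_1$ have orthogonal supports on every probe and $N\ge3$, so they are decoupled. They satisfy Eq. (5) with $\gamma=1$. Finally, Bertrand's postulate gives $m\le2(1/\delta+2)\le3/\delta$. Together with $\kappa\le1+\ln d/\ln(1/\delta)$, this yields $N_0\le20m\kappa\le60\,G(\delta,d)$. ∎

The code of Eqs. (7)–(9) has three useful features. (i) The eigenvalues of $\rho_k$ are never rounded, so irrational spectra are treated exactly. (ii) Both $u$ and $h$ are sums of single-probe terms, so the phase in Eq. (7) is a product of commuting two-probe gates. (iii) Each block of fewer than $2N_0$ probes is itself an exact code. The optimal input is a logical GHZ state of the blocks, and each block can be recovered separately. For a fixed probe, state preparation and each round of recovery therefore take $O(N)$ operations of bounded size.

***Sensing below the threshold.*** The threshold $N_0$ grows when $d$ is large or when one of the $\rho_k$ is nearly pure. Nevertheless, the loss at a given $N$ has a bound that does not depend on the probe.

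**Theorem 2 (Uniform bound).** *There is an absolute constant $c$ such that, for every finite-dimensional probe and every $N$,*

$$
F_{\rm free}(N)\ge(N^2-c)\,F_1 .
\tag{10}
$$

The proof has two parts. Appendix A uses Lemma 2 to reproduce the marginals of any $\rho^{\otimes N}$ with an error $O(N^{-2})$ that is independent of the dimension. Appendix B cancels this error exactly, by adding components of total weight $O(N^{-2})$ to the codewords.

For comparison, withdrawing even one probe to serve as an ancilla loses $(2N-1)F_1$. Equation (10) also implies that $F_{\rm free}(N+1)\ge N^2F_1$ once $2N+1\ge c$. Beyond a universal size, one additional noisy probe thus compensates for any number of noiseless ancillas.

***A partially depolarized probe.*** One family of probes shows that both theorems are sharp. Fix $r\ge2$ and a full-rank density matrix $\rho=\sum_{i=1}^r\lambda_i|i\rangle\langle i|$. The probe space is $\mathbb C^r\otimes\mathbb C^{r+1}$, where the second factor has basis $|0\rangle,\dots,|r\rangle$. The first factor is depolarized, and the signal couples the two:

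$$
L_{ij}=|i\rangle\langle j|\otimes I,\qquad H=I\otimes|0\rangle\langle0|-|\phi\rangle\langle\phi|,\qquad|\phi\rangle=\sum_{i=1}^r\sqrt{\lambda_i}\,|i\rangle|i\rangle .
\tag{11}
$$

Here $\mathfrak S$ consists of all Hermitian operators on the first factor. The states $\rho_0=\rho\otimes|0\rangle\langle0|$ and $\rho_1=|\phi\rangle\langle\phi|$ agree on $\mathfrak S$, and ${\rm Tr}[(\rho_0-\rho_1)H]=2=2\|H\|$. Hence $\|H-\mathfrak S\|=1$, and Eq. (4) holds.

**Theorem 3 (Optimality).**

*(a) For every $\delta\in(0,1/4]$ and $d\ge6$, there is a probe of the form (11), of dimension at most $d$ and satisfying Eq. (6), for which $F_{\rm free}(N)=N^2F_1$ requires $N\ge G(\delta,d)/9$.*

*(b) For every $N\ge2$, there is a six-dimensional probe of the form (11) with $F_{\rm free}(N)\le(N^2-5\times10^{-5})F_1$.*

The proof is in Appendix C. Part (a) and Theorem 1 place the worst-case threshold between $G/9$ and $60\,G$. Part (b) and Theorem 2 show that the worst-case relative loss is $\Theta(N^{-2})$. In particular, no fixed number of probes gives exact optimality for all models, even in dimension six. This contrasts with qubits, where three always suffice [5].

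***Discussion.*** We have shown that, given a finite number of probes, HNLS alone guarantees an ancilla-free code with the full ancilla-assisted QFI at all times. This removes the commutation hypothesis of Ref. [4], at the unavoidable price of using several probes. It also removes the large-$N$ limit and the short-time restriction of Ref. [8].

Our constants are not optimized. The threshold in Theorem 1 is never below 140, the constant in Theorem 2 is large, and particular models admit much smaller codes. The lower bounds apply to exact codes; we have not extended them to every ancilla-free protocol. Like the earlier general results, ours assume fast and perfect control. It remains open to characterize the models that admit an ancilla-free code on a single probe, and to obtain equally sharp bounds when HNLS fails.

---

## Appendix A: Nearly product marginals in any dimension

In Appendices A and B, "$N$ large" means larger than an absolute constant, and all implied constants are absolute.

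**Lemma 3.** *There is an absolute constant $C$ with the following property. For $N$ large and any diagonal density matrix $\rho$, there are a unit vector $\psi\in({\rm supp}\,\rho)^{\otimes N}$ and a real diagonal traceless operator $X$ such that*

$$
|\psi\rangle\langle\psi|\simeq\rho^{\otimes N}+X,\qquad\|X\|_1\le C/N^2 .
$$

*Proof.* Let $m=\lfloor N/40\rfloor$, which need not be prime. Form five groups of eight segments, each segment of length $m$ or $m+1$. Order the spectrum as $\lambda_1\ge\lambda_2\ge\cdots$, padded with zeros. In Steps 1–4 we assume $\lambda_1\le1-6/m$.

*Step 1: head and tail.* Let $R$ be the least integer $R\ge m$ for which $q=\sum_{i>R}\lambda_i\le4/m$. Call the letters $i\le R$ the *head* and the others the *tail*. Write $\lambda=(1-q)\nu+q\tau$, where $\nu$ and $\tau$ are the conditional distributions on the head and the tail. If $q=0$, the tail plays no role. Our assumption gives $\max_i\nu_i\le1-2/m$.

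If $R>m$, the minimality of $R$ and the bound $\lambda_R\le1/R$ give

$$
q>3/m,\qquad\tau_{\max}:=\max_i\tau_i\le m/(3R).
\tag{A1}
$$

Set $D=\lceil R/m^2\rceil$. If $D=1$, let $\tau'=\tau$. If $D\ge2$, then $D\le2R/m^2$, and Eq. (A1) gives $D\tau_{\max}<1/m$. In that case distribute the tail letters among $D$ bins, always adding the next letter to a lightest bin. The bin masses differ by at most $\tau_{\max}$, so each lies within $\tau_{\max}<1/D$ of $1/D$. Rescale every bin to mass exactly $1/D$, and call the result $\tau'$. In both cases,

$$
\|\tau'-\tau\|_1\le1/m .
$$

*Step 2: the distribution of a segment.* For a segment of length $n$ we have $nq\le5$. Draw an integer $J$ with mean $nq$, taking values in $\{3,5\}$ if $nq\ge3$ and in $\{0,3\}$ otherwise. Draw one tail letter from $\tau'$ and write it in $J$ uniformly chosen positions. Fill the other $n-J$ positions using Lemma 1 for $\nu$, with $\delta=2/m$.

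Let $\mu_j$ be the resulting distribution on segment $j$, and let $\mu=\bigotimes_{j=1}^{40}\mu_j$. Each $\mu_j$ is permutation invariant and gives no weight to constant words.

*Step 3: the hypotheses of Lemma 2.* We take $K=mD$ and $s=7$. The permutation orbit $\mathcal O$ of a non-constant word $x$ has at least $m$ elements. Number them by $\iota(x)\in\{0,\dots,|\mathcal O|-1\}$.

If $D\ge2$, Eq. (A1) ensures $J\ge3$, and we let $\beta(x)\in\mathbb Z_D$ be the bin of the tail letter of $x$. If $D=1$, set $\beta=0$. In both cases $\beta$ is uniformly distributed and constant on orbits. Define

$$
\chi_{\ell,\ell'}(x)=\exp\Big[2\pi i\Big(\frac{\ell\,\iota(x)}{|\mathcal O|}+\frac{\ell'\beta(x)}{D}\Big)\Big],\qquad0\le\ell<m,\quad0\le\ell'<D .
$$

Functions with different $\ell$ are orthogonal on every orbit. Functions with equal $\ell$ and different $\ell'$ are orthogonal because $\beta$ is uniform. This proves (i).

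For (ii), let $y,y'$ be words of positive probability on one group, at distance at most two. A tail letter in a segment of $y'$ appears there at least three times, so it is also the tail letter of that segment of $y$. Given $y$, each altered position therefore has at most $R+1$ possible values.

A group has at most $9m$ probes. The number of such words $y'$, including $y$ itself, is thus at most

$$
(9m)^2(R+1)^2\le324\,m^6D^2\le K^7
$$

for $N$ large. Greedy coloring provides $h$, and Lemma 2 gives a state $\psi$ with $|\psi\rangle\langle\psi|\simeq\mu$.

*Step 4: the error.* In a segment of length $n$, two given positions both carry the tail letter with probability $q_2=\mathbb E[J(J-1)]/[n(n-1)]=O(m^{-2})$. The two-letter marginal of $\mu_j$ is

$$
M_j=(1-2q+q_2)\,\nu\otimes\nu+(q-q_2)(\nu\otimes\tau'+\tau'\otimes\nu)+q_2\sum_i\tau_i'\,\pi_i\otimes\pi_i ,
$$

where $\pi_i=|i\rangle\langle i|$. Comparing term by term with $\lambda\otimes\lambda$ gives

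$$
\|M_j-\lambda\otimes\lambda\|_1\le4q_2+4q^2+2q\|\tau'-\tau\|_1=O(m^{-2}).
$$

We extend this error to the whole segment by a signed mixture of product distributions (cf. Ref. [13]). Define a linear map on diagonal two-probe operators by

$$
\mathcal E_n(\pi_x\otimes\pi_y)=2\Big(\frac{\pi_x+\pi_y}{2}\Big)^{\otimes n}-\frac{\pi_x^{\otimes n}+\pi_y^{\otimes n}}{2}.
$$

Every two-probe marginal of the right side is $(\pi_x\otimes\pi_y+\pi_y\otimes\pi_x)/2$. For a diagonal $Y$ that is symmetric under exchange, all two-probe marginals of $\mathcal E_n(Y)$ therefore equal $Y$. Moreover, $\|\mathcal E_n(Y)\|_1\le3\|Y\|_1$.

Let $n_j$ be the length of segment $j$. Telescoping over the segments gives $\mu-\lambda^{\otimes N}\simeq X$, where

$$
X=\sum_{j=1}^{40}\mu_1\otimes\cdots\otimes\mu_{j-1}\otimes\mathcal E_{n_j}(M_j-\lambda\otimes\lambda)\otimes\lambda^{\otimes(n_{j+1}+\cdots+n_{40})} .
$$

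This operator is traceless, and $\|X\|_1=O(N^{-2})$.

*Step 5: nearly pure states.* If $\lambda_1=1$, use a product state. If $1-6/m<\lambda_1<1$, write $\lambda=(1-\theta)\pi_1+\theta\lambda'$ with $\theta=m(1-\lambda_1)/6$. Then $\lambda'$ is a distribution with the same support as $\lambda$, and its largest entry is $\lambda_1'=1-6/m$. Let $\psi'$ and $X'$ be obtained from Steps 1–4 applied to $\lambda'$.

Every word of $\psi'$ differs from $11\cdots1$ in each of the 40 segments, so $\psi'$ and $|1\rangle^{\otimes N}$ are decoupled. The state

$$
|\psi\rangle=\sqrt{1-\theta}\,|1\rangle^{\otimes N}+\sqrt\theta\,|\psi'\rangle
$$

therefore satisfies $|\psi\rangle\langle\psi|\simeq\lambda^{\otimes N}+X$, with

$$
X=\theta X'+\theta(1-\theta)\,\mathcal E_N\big((\lambda'-\pi_1)^{\otimes2}\big).
$$

Since $\|\lambda'-\pi_1\|_1=12/m$, we again have $\|X\|_1=O(N^{-2})$. ∎

## Appendix B: Restoring exact correction

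We first show that any diagonal operator can be reproduced outside a region of about $N/3$ probes. A *region* will mean a set of $5\lfloor N/15\rfloor$ probes, and $\sigma$ denotes its maximally mixed state.

**Lemma 4.** *Let $N$ be large. Let $Y\ge0$ be a diagonal operator on the probes outside a region, and let at most seven $N$-probe vectors be given. There is a vector $\varphi$, decoupled from all of them, with $|\varphi\rangle\langle\varphi|\simeq\sigma\otimes Y$.*

*Proof.* The five-qudit code [12] has the encoding

$$
|j\rangle\mapsto|\bar j\rangle=d^{-5/2}\sum_{x\in\mathbb Z_d^5}\exp\Big[\frac{2\pi i}{d}\sum_{a\in\mathbb Z_5}(x_ax_{a+1}+jx_a)\Big]|x\rangle .
$$

Every two-qudit marginal of $|\bar j\rangle\langle\bar j'|$ equals $\delta_{jj'}I/d^2$. To see this, consider an entry whose row and column indices differ by $\Delta_a$ on each retained qudit, and put $\Delta_a=0$ elsewhere. Summing over a traced qudit $a$ imposes $j-j'+\Delta_{a-1}+\Delta_{a+1}=0$ modulo $d$. Whether or not the retained qudits are adjacent, the three conditions force $j=j'$ and $\Delta=0$.

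Let $V$ encode $\lfloor N/15\rfloor$ qudits into the region using copies of this code. Color the words outside the region greedily, so that words at distance one or two have different colors $h(w)$. At most $N^2d^2$ colors are needed.

For $N$ large, $d^{\lfloor N/15\rfloor}\ge(N^2d^2)(4N^2d^4)$ for all $d\ge2$. The domain of $V$ can therefore hold a color together with a unit vector $v$ from a space of dimension $4N^2d^4$. Set

$$
|\varphi(v)\rangle=\sum_w\sqrt{Y(w)}\;V\big(|h(w)\rangle|v\rangle\big)\otimes|w\rangle .
$$

In any two-probe marginal, a cross term between distinct words $w,w'$ vanishes. If their colors differ, this follows from the property of $V$ above. If their colors agree, the words differ in at least three places. Hence $|\varphi(v)\rangle\langle\varphi(v)|\simeq\sigma\otimes Y$ for every unit vector $v$.

Decoupling $\varphi(v)$ from the given vectors imposes at most $7\binom N2d^4<4N^2d^4$ homogeneous linear equations on $v$. A unit solution therefore exists. ∎

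*Proof of Theorem 2.* We may assume $H\notin\mathfrak S$, since otherwise $F_1=0$. We may also assume that $N$ is large, because increasing $c$ makes Eq. (10) trivial for the remaining $N$.

Lemma 3, applied to $\rho_0$ and $\rho_1$, gives vectors $\psi_0,\psi_1$ with errors $X_0,X_1$. These vectors are decoupled, since their single-probe supports are orthogonal. Put $X=X_1-X_0$, so that $\|X\|_1\le2C/N^2$.

Choose three disjoint regions $g=1,2,3$. Let $T_g(\cdot)=\sigma_g\otimes{\rm Tr}_g(\cdot)$ be the channel that replaces region $g$ by its maximally mixed state. These channels commute, and every pair of probes misses at least one region. Since ${\rm Tr}_g\circ(1-T_g)=0$, it follows that

$$
(1-T_3)(1-T_2)(1-T_1)X\simeq0 .
$$

Rearranging gives

$$
X\simeq T_1X+T_2(1-T_1)X+T_3(1-T_2)(1-T_1)X=:\sum_{g=1}^3\sigma_g\otimes Y_g .
$$

Each $Y_g$ is real, diagonal and traceless, and $\sum_g\|Y_g\|_1\le(1+2+4)\|X\|_1$.

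As in Refs. [4, 14], we assign positive and negative parts to different codewords. Write $Y_g=Y_g^+-Y_g^-$, and let

$$
\eta=\sum_g{\rm Tr}\,Y_g^+=\sum_g{\rm Tr}\,Y_g^-\le7C/N^2 .
$$

Six successive applications of Lemma 4 give vectors $\varphi_g^\pm$ with $|\varphi_g^\pm\rangle\langle\varphi_g^\pm|\simeq\sigma_g\otimes Y_g^\pm$, decoupled from one another and from $\psi_0,\psi_1$. Define

$$
|0_L\rangle=\frac{|\psi_0\rangle+\sum_g|\varphi_g^+\rangle}{\sqrt{1+\eta}},\qquad|1_L\rangle=\frac{|\psi_1\rangle+\sum_g|\varphi_g^-\rangle}{\sqrt{1+\eta}} .
$$

These are decoupled unit vectors, and

$$
|0_L\rangle\langle0_L|-|1_L\rangle\langle1_L|\simeq\frac{\rho_0^{\otimes N}+X_0-\rho_1^{\otimes N}-X_1+X}{1+\eta}=\frac{\rho_0^{\otimes N}-\rho_1^{\otimes N}}{1+\eta}.
$$

By Eq. (5), the code is exact and has QFI $N^2F_1/(1+\eta)^2\ge(N^2-14C)F_1$. ∎

## Appendix C: Lower bounds for the partially depolarized probe

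Consider an exact ancilla-free code with nonzero QFI for the probe in Eq. (11). Let $|0_L\rangle$ and $|1_L\rangle$ be eigenvectors of $\Pi H_N\Pi$ in the code space with the largest and smallest eigenvalue, and write $\langle\cdot\rangle_k$ for their expectations. Define

$$
\epsilon_0=N-\langle H_N\rangle_0,\qquad\epsilon_1=N+\langle H_N\rangle_1 .
$$

The QFI of the code is $[N-(\epsilon_0+\epsilon_1)/2]^2F_1$. The form of $H$ gives

$$
\Big\langle\sum_a\big(I-I\otimes|0\rangle\langle0|\big)^{(a)}\Big\rangle_0\le\epsilon_0,\qquad\langle\Gamma\rangle_1\le\epsilon_1,\qquad\Gamma:=\sum_a\big(I-|\phi\rangle\langle\phi|\big)^{(a)}.
\tag{C1}
$$

By Eq. (2), the two codewords have equal marginals on any one or two depolarized factors. We write $|\Phi\rangle=|\phi\rangle^{\otimes N}$. In this state, the depolarized factors are described by $\rho^{\otimes N}$.

*A two-probe witness.* Take $r=2$ and $\lambda=(1-p,p)$. Let $s_a=(|1\rangle\langle2|\otimes I)^{(a)}$ and $W=\sum_as_a^\dagger s_a$. With $|\Omega\rangle=(|1\rangle|0\rangle)^{\otimes N}$, put $z_a=\langle\Omega|s_a|0_L\rangle$. Choose a unit vector $(c_a)$ with $\sum_ac_az_a=\|z\|$, and set

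$$
A=\sum_ac_as_a,\qquad O=A^\dagger A+W(W-2).
$$

Every term of $O$ acts on at most two depolarized factors, so $\langle O\rangle_0=\langle O\rangle_1$.

The quantity $\|z\|^2$ is the probability, in $|0_L\rangle$, that $W=1$ and that all second factors are in $|0\rangle$. Equation (C1) and the inequality $\mathbf 1[W=1]\ge W(2-W)$ give

$$
\langle A^\dagger A\rangle_0\ge|\langle\Omega|A|0_L\rangle|^2=\|z\|^2\ge\langle W(2-W)\rangle_0-\epsilon_0 .
$$

Hence

$$
\langle O\rangle_1=\langle O\rangle_0\ge-\epsilon_0 .
\tag{C2}
$$

In the state $\Phi$, on the other hand, $W$ is binomial and $\langle A^\dagger A\rangle=p$. Therefore

$$
\langle\Phi|O|\Phi\rangle=(N-1)\,p\,(Np-1).
\tag{C3}
$$

*Proof of Theorem 3(a).* Suppose the QFI equals $N^2F_1$, so that $\epsilon_0=\epsilon_1=0$. By Eq. (C1), $|1_L\rangle=|\Phi\rangle$ up to a phase, and $|0_L\rangle=|\psi\rangle|0\rangle^{\otimes N}$ for a pure state $\psi$ of the depolarized factors. The one-body marginals of $\psi$ equal the mixed state $\rho$, so $N\ge2$. Its two-body marginals equal $\rho\otimes\rho$.

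As a first model, take $r=2$ and $p=\delta$. Equations (C2) and (C3) force $N\ge1/\delta$.

As a second model, take the largest $r$ with $r(r+1)\le d$, so that $d<(r+1)(r+2)\le r^4$. Let

$$
\lambda=\big(1-\delta,\ \delta-(r-2)\zeta,\ \zeta,\dots,\zeta\big).
$$

The binary entropy of $\delta$ is at most $\delta\ln(1/\delta)+\delta$, which is strictly less than $2\delta\ln(1/\delta)$. For small enough $\zeta>0$, the von Neumann entropy therefore satisfies $S_{\rm vN}(\rho)\le2\delta\ln(1/\delta)$.

Apply $(r\rho)^{-1/2}$ to the first site of $\psi$. The result is a unit vector whose first site is maximally mixed. Every other site still has marginal $\rho$, because the two-body marginals of $\psi$ are products. Purity and subadditivity give $\ln r\le(N-1)S_{\rm vN}(\rho)$, and hence

$$
N\ge\frac{\ln d}{8\delta\ln(1/\delta)} .
$$

Both models satisfy Eq. (6) and have dimension at most $d$. Since $\max\{x,y/8\}\ge(x+y)/9$, one of them requires $N\ge G(\delta,d)/9$. ∎

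*Proof of Theorem 3(b).* Take $r=2$ and $p=1/(2N)$. For $N\ge2$, Eq. (C3) gives $\langle\Phi|O|\Phi\rangle\le-1/8$. Write $|1_L\rangle=\alpha|\Phi\rangle+|\xi\rangle$ with $\xi\perp\Phi$. By Eq. (C1),

$$
\|\xi\|^2\le\langle\xi|\Gamma|\xi\rangle\le\epsilon_1 .
$$

For any single-probe vector $v$ we have $\|s_av\|\le\sqrt p\,\|v\|+\|(I-|\phi\rangle\langle\phi|)v\|$. Thus $s_a^\dagger s_a\le2p+2(I-|\phi\rangle\langle\phi|)^{(a)}$, and summing over probes gives $W\le1+2\Gamma$. Since $W^2\le NW$, the number $x=\|W\xi\|$ satisfies

$$
x^2\le3N\epsilon_1 .
$$

The Cauchy–Schwarz inequality gives $A^\dagger A\le W$, and $W\le W^2$ because $W$ has integer spectrum. Hence $\|A\xi\|\le x$ and $\langle\xi|O|\xi\rangle\le x^2$. Moreover, $\|A\Phi\|=\sqrt p\le1/2$ and $\|(W-2)\Phi\|^2\le\frac12+\frac94<4$. It follows that $|\langle\Phi|O|\xi\rangle|\le5x/2$, and therefore

$$
\langle O\rangle_1\le-\frac{1-\epsilon_1}{8}+5x+x^2 .
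$$

Suppose that $\epsilon_0+\epsilon_1\le10^{-4}/N$. Then $x<0.018$, so $\langle O\rangle_1<-0.03<-\epsilon_0$. This contradicts Eq. (C2). Thus $\epsilon_0+\epsilon_1>10^{-4}/N$, and the QFI divided by $F_1$ is

$$
\Big(N-\frac{\epsilon_0+\epsilon_1}{2}\Big)^2\le N\Big(N-\frac{\epsilon_0+\epsilon_1}{2}\Big)\le N^2-5\times10^{-5}.
$$

∎
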